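\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\conv}{\operatorname{conv}}

\title[Dirichlet stereohedra for full cubic groups]{The Maximum Number of Facets of Dirichlet Stereohedra for Full Cubic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabariego and Santos proved that Dirichlet stereohedra for the 27 full cubic crystallographic groups have at most 25 facets, and found examples with 17. We show that the true maximum is 17, with no restriction on the base point. For each of the 27 groups we also determine the exact maximum over base points with trivial stabilizer. Six of the groups reach 17. The proofs do not use a computer.
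\end{abstract}

\maketitle

\section{Introduction}

It is not known whether convex polytopes that tile $\R^3$ by congruent copies can have arbitrarily many facets; see \cite{GS} for the history of this question. A bound does exist for \emph{stereohedra}, the tiles of tilings on which a crystallographic group acts transitively.

\begin{theorem}[Delone \cite{Del}]
If the translations have index $k$ in a crystallographic group of $\R^d$, then its stereohedra have at most $2^d(k+1)-2$ facets.
\end{theorem}

For $d=3$ this gives 390, while the best known example, due to Engel \cite{E1}, has 38 facets. That example is a \emph{Dirichlet stereohedron}: the Voronoi cell $\Vor_{Gp}(p)$ of a point $p$ in its orbit under a crystallographic group $G$. Much better bounds are known for these.
\begin{itemize}
\item Bochi\c s and Santos obtained the sharp bound 18 for groups with reflections, and 8 for the cubic ones among them \cite{BS1}. They proved the bound 80 for the remaining non-cubic groups \cite{BS2}. Both papers assume that $p$ has trivial stabilizer.
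\item Sabariego and Santos proved the bound 25 for \emph{full} cubic groups, and found cells with 17 facets for $P4_232$ \cite{SS3}. They later proved the bound 92 for \emph{quarter} cubic groups \cite{SS4}.
\end{itemize}
The last two families come from the following classification.

\begin{theorem}[Conway, Delgado Friedrichs, Huson and Thurston \cite{CDHT}]
The rotations of order three in a cubic group $G$ generate a subgroup of type $F23$ or $P2_13$, and $G$ lies between this subgroup and its normalizer. The first case gives the 27 full groups and the second the eight quarter groups.
\end{theorem}

We close the gap between 17 and 25.

\begin{theorem}\label{thm:main}
Let $G$ be a full cubic group.
\begin{enumerate}
\item For every $p\in\R^3$, the cell $\Vor_{Gp}(p)$ has at most $17$ facets. This bound is attained.
\item The maximum number of facets over base points with trivial stabilizer is given by Table~\ref{tab:main} if $G$ has no reflections, and by Proposition~\ref{prop:mirrors} otherwise.
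\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|c|c|l|}
\hline
\text{Group}&\text{Split}&\text{Unsplit}&\text{Bound in \cite{SS3}}&\text{Maximum}&\text{Upper bound}\\ \hline
F23\,^*&A&&10&\mathbf{10}&\text{Cor. \ref{cor:first}}\\
Fd\bar3&A&D&14&\mathbf{14}&\text{Cor. \ref{cor:first}}\\
F4_132&AD&&17&\mathbf{17}&\text{Cor. \ref{cor:first}}\\ \hline
F432\,^*&A&M&14&\mathbf{9}&\text{Prop. \ref{prop:four}}\\
P432\,^*&AB&ML&11&\mathbf{9}&\text{Prop. \ref{prop:four}}\\
Pn\bar3n&ABQR&MLDF&23&\mathbf{13}&\text{Prop. \ref{prop:four}}\\
I432\,^*&ABDF&MLQR&22&\mathbf{16}&\text{Prop. \ref{prop:four}}\\ \hline
F\bar43c&A&B&14&\mathbf{12}&\text{Cor. \ref{cor:P23}}\\
P23\,^*&AB&&15&\mathbf{13}&\text{Cor. \ref{cor:P23}}\\
Pn\bar3&AB&DF&23&\mathbf{17}&\text{Prop. \ref{prop:Pn3}}\\
I23\,^*&AB&QR&21&\mathbf{17}&\text{Prop. \ref{prop:QR}}\\
P\bar43n&ABQR&&23&\mathbf{17}&\text{Prop. \ref{prop:QR}}\\ \hline
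P4_232&ABDF&&25&\mathbf{17}&\text{Section \ref{sec:P4232}}\\
Fd\bar3c&AD&BF&25&\mathbf{17}&\text{Section \ref{sec:Fd3c}}\\ \hline
\end{array}
\]
\caption{The full groups without reflections, in short international notation ($Fd\bar3c$ is the group written $F\frac{4_1}{d}\bar3\frac2n$ in \cite{SS3}). The letters are explained in Section~\ref{sec:structure}. An asterisk marks the symmorphic groups.}\label{tab:main}
\end{table}

Three other works overlap with ours.
\begin{itemize}
\item Engel \cite{E2} classified the Dirichlet stereohedra of the symmorphic cubic groups, and found at most 17 facets. We include these groups for completeness only.
\item Koch \cite{Koch} classified the cells of cubic orbits with fewer than three degrees of freedom.
\item Schmitt \cite{Sch} made an extensive computer study of the cells of tetragonal, trigonal, hexagonal and cubic groups, based on large finite sets of base points. Such a search gives lower bounds. We have not compared his tables with ours, and we claim no priority for the existence of the examples in Section~\ref{sec:examples}.
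\end{itemize}
Our contribution is the sharp upper bounds. They do not affect the quarter groups, so the question whether 38 is the maximum over all crystallographic groups remains open.

From \cite{SS3} we take the description of full groups by means of a tetrahedron of the body-centered cubic lattice. In place of the influence regions used there, we identify the facets of the cell with adjacencies in the upper envelope of at most twenty linear forms on this tetrahedron. For the hardest groups we then show that certain adjacencies, each possible by itself, never occur for the same base point.

\begin{remark}
Part (2) of the theorem does need trivial stabilizers. For instance, the face-centered cubic lattice is an orbit of $F23$, and its cell has 12 facets. The appendix deals with such orbits.
\end{remark}

\section{The structure of full cubic groups}\label{sec:structure}

For $x=(X,Y,Z)$ put $U=1+Z$, $V=1-Z$ and
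\[
x_0=U+X,\qquad x_1=V+Y,\qquad x_2=U-X,\qquad x_3=V-Y,
\]
with indices modulo four. The tetrahedron $T=\{x: x_0,\dots,x_3\ge0\}$ has vertices
\[
v_0=(2,0,1),\quad v_1=(0,2,-1),\quad v_2=(-2,0,1),\quad v_3=(0,-2,-1).
\]
It is a Delaunay cell of a body-centered cubic lattice. We call the $x_i$ barycentric coordinates, although they add up to $4$.

Let $s_i$ be the reflection in the plane $x_i=0$. The $s_i$ generate the affine Weyl group $W$ of type $\tilde A_3$, for which $T$ is a strict fundamental domain \cite[Chapter 4]{Hum}. The subgroup $W^+$ of even elements is $F23$. Its normalizer is $N=W\rtimes\Sigma$, where $\Sigma$ is the symmetry group of $T$, dihedral of order eight. The full groups are the groups between $W^+$ and $N$ \cite[Section 2]{SS3}, and $N/W^+\cong\Sigma\times\mathbb Z_2$.

Fix a base point $p=(a,b,c)\in T$ and write
\[
\alpha=1+c,\qquad \beta=1-c,\qquad \theta=b-a,
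\]
so that $(p_0,p_1,p_2,p_3)=(\alpha+a,\ \beta+b,\ \alpha-a,\ \beta-b)$. Each $h\in\Sigma$ is linear, and permutes the indices by $hv_i=v_{h(i)}$. We name the point $hp$ by a \emph{letter} $H$, and write $h=h_H$:
\[
\begin{array}{c|c|c|c}
H&hp&\text{barycentric coordinates}&h\\ \hline
A&(a,b,c)&(p_0,p_1,p_2,p_3)&\mathrm{id}\\
B&(-a,-b,c)&(p_2,p_3,p_0,p_1)&(02)(13)\\
D&(b,a,-c)&(p_1,p_0,p_3,p_2)&(01)(23)\\
F&(-b,-a,-c)&(p_3,p_2,p_1,p_0)&(03)(12)\\
Q&(b,-a,-c)&(p_1,p_2,p_3,p_0)&i\mapsto i-1\\
R&(-b,a,-c)&(p_3,p_0,p_1,p_2)&i\mapsto i+1\\
M&(a,-b,c)&(p_0,p_3,p_2,p_1)&(13)\\
L&(-a,b,c)&(p_2,p_1,p_0,p_3)&(02)
\end{array}
\]

Let $K\le\Sigma$ be the image of a full group $G$. The corresponding letters are the \emph{letters of $G$}. Eight full groups have the form $W\rtimes K$. In each of the other nineteen, $K^+=G\cap\Sigma$ has index at most two in $K$, and
\[
G=W^+K^+\ \cup\ s_0W^+(K\setminus K^+).
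\]
We call the letters in $K^+$ \emph{split}, and the other letters of $G$ \emph{unsplit}. Such a group has reflections exactly when $M$ or $L$ is split. Table~\ref{tab:main} lists the fourteen remaining cases.

A small perturbation of a base point with trivial stabilizer does not decrease the number of facets \cite[Lemma 3.1]{SS3}. So, until the appendix, $p$ is \emph{generic}: it has trivial stabilizer in $N$, and it avoids the finitely many algebraic surfaces that separate the cases in our proofs.

After conjugating by an element of $\Sigma$ we assume
\[
0<a<b.
\]
This may exchange the roles of $M$ and $L$, or those of $D$ and $F$. For groups that treat $M$ and $L$ differently we use only $a,b>0$, which can be arranged without changing the group. For $Fd\bar3$, $F4_132$ and $Fd\bar3m$ the upper bounds use no normalization. For $Fd\bar3c$ we treat both conjugates. The inequalities $a<\alpha$ and $b<\beta$ hold because $p$ is interior to $T$.

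\section{A formula for the number of facets}\label{sec:formula}

\begin{lemma}\label{lem:near}
Let $q\in T$ and let $x$ be interior to $T$. The unique point of $Wq$ nearest to $x$ is $q$. If $q$ is interior too, the points of $s_0W^+q$ nearest to $x$ are among the $s_iq$, and
\[
|x-s_iq|^2=|x-q|^2+2x_iq_i .
\]
\end{lemma}

\begin{proof}
If $w\neq1$, some plane $x_i=0$ separates $T$ from $wT$. Then the length of $s_iw$ is one less than that of $w$, and $s_iwq$ either equals $wq$ or is closer to $x$. Iterating proves the first two claims. The formula holds because the gradient of $x_i$ has squared length $2$.
\end{proof}

Until Section~\ref{sec:mirrors} we assume that $G$ does not contain $W$. Then the set $\mathcal O=s_iGp$ does not depend on $i$. By the lemma, the points of $\mathcal O$ nearest to an interior point of $T$ are among the following \emph{sites}:
\begin{itemize}
\item the four points $H_i=s_ihp$, for each split letter $H$;
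\item the point $H=hp$, for each unsplit letter $H$.
\end{itemize}
We use the same symbols for the \emph{scores}
\[
H(x)=\langle x,hp\rangle+c,\qquad H_i(x)=H(x)-x_i\,(hp)_i ,
\]
which are defined for all letters. A site is closer to $x$ than another one exactly when its score is larger. For example, $A=aX+bY+cU$, $D=bX+aY+cV$, and
\begin{align*}
A_0&=-\alpha X+bY-(1+a)U,& A_1&=aX-\beta Y+cU-p_1V,\\
A_2&=\alpha X+bY-(1-a)U,& A_3&=aX+\beta Y+cU-p_3V.
\end{align*}
The other scores follow from $H_{h(i)}(hx)=A_i(x)$. We will often need
\begin{align*}
D_2&=\beta X+aY+cV-p_3U,& D_3&=bX+\alpha Y-(1-a)V,\\
F_0&=-\beta X-aY+cV-p_3U,& F_1&=-bX-\alpha Y-(1-a)V,\\
Q_1&=bX-\alpha Y-(1-a)V,& F_3&=-bX+\alpha Y-(1+a)V.
\end{align*}
All scores are linear forms in $x_0,\dots,x_3$, so we may rescale these coordinates by a positive factor.

A site is \emph{top} at an interior point of $T$ if no site has a larger score there. The score of a top site is at least $H_j$ for every letter $H$ of $G$ and every $j$, whether or not $H$ is split.

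A \emph{contact} is a pair of sites $A_iH$, or $A_iH_j$ with $j\ne i$, that are the only two top sites at some interior point of $T$. Such a point is a \emph{witness}. We attach to the contact the element $g=s_ih$, respectively $g=s_is_jh$, of $G$. The set $\{g,g^{-1}\}$ is its \emph{class}, and the size of this set is its \emph{weight}. We write $\sim$ for pairs with the same class. If $H'$ is the letter of $h^{-1}$, then
\[
A_iH\sim A_{h^{-1}(i)}H',\qquad A_iH_j\sim A_{h^{-1}(j)}H'_{h^{-1}(i)}.
\]
Also $A_iH_{i+2}\sim A_{i+2}H_i$, since $s_i$ and $s_{i+2}$ commute. If $H$ is split, $h^{-1}$ permutes the sites, and it takes witnesses of $A_iH_j$ to witnesses of $A_{h^{-1}(j)}H'_{h^{-1}(i)}$.

Let $n_H$ be the total weight of the classes of contacts between an $A_i$ and a site of the letter $H$. The classes for $R$ are counted in $n_Q$. Let $\kappa$ be the number of edges of $\conv(K^+p)$ at $p$. If $G$ has no reflections, this polytope is a simplex and $\kappa=|K^+|-1$.

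\begin{proposition}\label{prop:formula}
The number of facets of $\Vor_{Gp}(p)$ is $f=\kappa+\sum_{H\ne R}n_H$.
\end{proposition}

\begin{proof}
The points of $Gp$ nearest to the origin form the set $K^+p$. Hence $\conv(K^+p)$ is a Delaunay cell, and exactly $\kappa$ points of $K^+p$ are neighbors of $p$. Given a contact, $s_i$ maps $\mathcal O$ to $Gp$ and maps the two sites to $p$ and $gp$. So $gp$ is a neighbor of $p$, and therefore so is $g^{-1}p$.

Conversely, let $gp$ be a neighbor with $g\notin K^+$. The common facet is not contained in a mirror of $W$, since by genericity $g$ would then be that reflection. So the facet meets the interior of some $wT$ with $w\in W$.

If $w$ is odd, $w^{-1}p$ and $w^{-1}gp$ are the only two top sites at some point. Thus $w=s_i$ for some $i$, and $g$ is attached to a contact. If $w$ is even, Lemma~\ref{lem:near} applied to $Gp$ gives $w=1$ and $g=s_jh$ with $h\in K\setminus K^+$. Then the facet between $p$ and $g^{-1}p$ meets the interior of $g^{-1}T=s_{h^{-1}(j)}T$, and the previous case applies to $g^{-1}$.
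\end{proof}

Part (1) of the next lemma is a version of \cite[Lemma 3.4]{SS3}.

\begin{lemma}\label{lem:edge}
Let $e$ be the edge $x_i=x_j=0$ of $T$, and let $H\neq A$ be a letter of $G$.
\begin{enumerate}
\item $A_iH_j$ and $A_jH_i$ are not both contacts.
\item If $A$ exceeds all other letters of $G$ at a point of $e$, then $A_iA_j$ is a contact.
\item Suppose that $H\ne M,L$, that $A=H$ exceeds the remaining letters of $G$ at an interior point of $e$, and that $A-H$ is not constant on $e$. If $H$ is unsplit, then $A_iH$ and $A_jH$ are contacts. If $H$ is split, one of $A_iH_j$ and $A_jH_i$ is a contact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=hp$. A witness of $A_iH_j$ satisfies $p_i/p_j<x_j/x_i<q_i/q_j$, which gives (1). For (2), move to a nearby interior point of $e$ and then take $x_ip_i=x_jp_j$ small and positive.

For (3), choose the ratio $x_j/x_i$ so that the two desired sites are the best ones of their letters. In the split case this is possible for one of the two pairs, because $p_i/p_j\neq q_i/q_j$ by genericity. Take $x_i$ and $x_j$ small, and move parallel to $e$ until the two scores agree.
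\end{proof}

The pair $A_iA_j$ has weight $2$ if $j=i\pm1$, and weight $1$ if $j=i+2$. So $n_A\le10$. An unsplit $D$ has $n_D\le4$, and a split $D$ has $n_D\le6$ by Lemma~\ref{lem:edge}(1). We recover three bounds of \cite{SS3}.

\begin{corollary}\label{cor:first}
We have $f\le10$ for $F23$, $f\le14$ for $Fd\bar3$, and $f\le17$ for $F4_132$.
\end{corollary}

We write I, II, III, IV for the open quadrants in which $(X,Y)$ has signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$. If $G$ has no reflections, no two sites have $X=0$ or $Y=0$ as their bisector. Every contact then has a witness in one of these quadrants, and we take such a witness unless we say otherwise.

\section{Groups that contain rotations of order four}\label{sec:four}

These are the groups in which $M$ or $L$ is unsplit.

\begin{proposition}\label{prop:four}
We have $f=9$ for $F432$ and $P432$, $f\le13$ for $Pn\bar3n$, and $f\le16$ for $I432$.
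\end{proposition}

\begin{proof}
The differences between $A$ and the scores $A_i$, $M$, $L$ are $x_ip_i$, $2bY$, $2aX$. So if $M$ is unsplit, an $A_i$ can be top only where $Y>0$, and there $A_1<A_3$.

For $F432$, the forms $x_0p_0$, $x_2p_2$, $x_3p_3$, $2bY$ can be given arbitrary positive values. Hence the contacts are all the pairs among $A_0,A_2,A_3,M$. Since $A_3M$ has weight $2$ and $A_0M$, $A_2M$ have weight $1$, we get $f=5+4$.

In the other three groups $L$ is unsplit too. An $A_i$ can then be top only in I, and only for $i=2,3$. The six pairs among $A_2,A_3,M,L$, apart from $ML$, are
\[
A_2A_3,\ A_3M,\ A_2L\ \text{ (weight 2)},\qquad A_2M,\ A_3L\ \text{ (weight 1)},
\]
with total weight $8$. By symmetry, split sites of the letters $B,F,Q,R$ can be top only in II, III or IV, so they give no contacts.

For $P432$, the forms $x_2p_2$, $x_3p_3$, $2aX$, $2bY$ take arbitrary positive values, and $f=1+8$.

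For $Pn\bar3n$, we have $F<D$ in I, and $A_2D\sim A_3D$. So $f\le3+8+2$.

For $I432$, we have $n_D\le1$, since only $A_2D_3$ and $A_3D_2$ are possible and each has weight $1$. The remaining classes are those of $A_2Q\sim A_3R$, of $A_3Q$, and of $A_2R$. At a witness of $A_3Q$, the inequalities $A_3>M$ and $Q>D_3$ read $x_3p_3<2bY$ and $2aY<x_3p_2$, so $ap_3<bp_2$. At a witness of $A_2R$, the inequalities $A_2>L$ and $R>D_2$ read $x_2p_2<2aX$ and $2bX<x_2p_3$, so $bp_2<ap_3$. Thus $n_Q\le4$ and $f\le3+8+1+4$.
\end{proof}

\section{Groups that involve the transversal rotation of order two}\label{sec:two}

In this section and the next two, $G$ has no reflections and $B$ is one of its letters. Comparing $A_i$ with $A_{i+2}$, $B_i$ and $B_{i+2}$ gives the following necessary conditions for being top:
\begin{equation}\label{eq:top}
\begin{aligned}
A_0:&\quad -\alpha X\ge aU,&& bY\ge aU;\\
A_1:&\quad -\beta Y\ge bV,&& aX\ge bV;\\
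A_2:&\quad \alpha X\ge-aU,&& bY\ge-aU,\qquad \alpha X+bY\ge0;\\
A_3:&\quad \beta Y\ge-bV,&& aX+\beta Y\ge0.
\end{aligned}
\end{equation}
Thus $A_0$ can be top only in II, $A_1$ only in IV, and no $A_i$ in III. Applying the symmetries in $K^+$ gives conditions for the other split sites. The indices that can be top in each quadrant are:
\[
\begin{array}{c|ccccc}
&A&B&D&F&Q\\ \hline
\mathrm I&2,3&-&2,3&-&1,2,3\\
\mathrm{II}&0,2,3&0,1,3&0,2,3&0,1,3&-\\
\mathrm{IV}&1,2,3&0,1,2&1,2,3&0,1,2&1,2
\end{array}
\]
For $F$ we record the conditions that we need:
\begin{equation}\label{eq:topF}
\begin{aligned}
F_0:&\quad \beta X+aY\le0;& F_1:&\quad bX\le aV,\quad bX+\alpha Y\le0;\\
F_2:&\quad -aY\ge bU;& F_3:&\quad -bX\ge aV.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:list}
The pair $A_0A_1$ is not a contact, so $n_A\le8$. For the other split letters, every class of contacts contains a contact from the following list. Weights are in parentheses, and ``or'' is exclusive.
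\begin{itemize}
\item[$B$:] $A_2B_0$ $(1)$; $A_3B_1$ $(1)$; $A_3B_0\sim A_2B_1$ $(2)$. The first two, when they occur, have witnesses on the axis $X=Y=0$. Witnesses of $A_3B_0$ lie in $\mathrm{II}$, and those of $A_2B_1$ in $\mathrm{IV}$.
\item[$D$:] $A_2D_3$ or $A_3D_2$ $(1)$; $A_0D_3$ or $A_3D_0$ $(2)$; $A_0D_2$ or $A_2D_0$ $(2)$.
\item[$F$:] $A_0F_3$ or $A_3F_0$ $(1)$; $A_2F_0$ $(2)$; $A_2F_1$ $(1)$; $A_2F_3$ $(2)$.
\item[$Q$:] $A_2Q_3$ or $A_3Q_2$ $(2)$; $A_1Q_2$ or $A_2Q_1$ $(2)$; $A_3Q_1$ $(2)$.
\end{itemize}
\end{lemma}

\begin{proof}
The claims on $A$, $D$ and $Q$ follow from the table and Lemma~\ref{lem:edge}(1). For $D$, note that $h_D$ exchanges II and IV.

Since $h_B$ also exchanges II and IV, for $B$ it suffices to look at II, where $x_0<x_2$ and $x_3<x_1$. A witness there of $A_iB_j$, with $i\in\{0,2\}$ and $j\in\{1,3\}$, would give
\[
x_0p_2<x_ip_i<x_3p_3<x_jp_{j+2}<x_0p_2 .
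\]
This leaves $A_2B_0$, $A_3B_1$ and $A_3B_0$. The witnesses of each of the first two form a convex set invariant under $h_B$, and such a set meets the axis.

A contact that involves $F_1$ is mapped by $h_F$ to one that involves $A_2$. A contact that involves neither cannot have a witness in IV. Indeed, by \eqref{eq:top} and \eqref{eq:topF}, in IV the sites $A_1,A_3$ need $X+Y>0$, while $F_0,F_2$ need $X+Y<0$. In II only $A_0F_3$ and $A_3F_0$ remain.
\end{proof}

\begin{corollary}\label{cor:P23}
We have $f=12$ for $F\bar43c$ and $f=13$ for $P23$.
\end{corollary}

\begin{proof}
In both groups $n_A\le8$ and $n_B\le4$. We have $A>B$ at $v_0,v_1$ and $A<B$ at $v_2,v_3$, so Lemma~\ref{lem:edge} gives equality.
\end{proof}

For the remaining groups we distinguish three ranges of base points:
\[
\text{(i) } c>\theta,\qquad\text{(ii) } 0<c<\theta,\qquad\text{(iii) } c<0 .
\]
We use the following identities:
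\begin{align}
2(A-D)&=(c-\theta)(x_0-x_1)+(c+\theta)(x_2-x_3),\label{eq:AD}\\
2(A_0-D_0)&=(c+\theta)(x_2-x_3-x_0)-(c-\theta)(x_1+2x_0),\label{eq:AD0}\\
A_1-D_1&=c(x_2+2Y)+(c-\theta)(X+V)\label{eq:AD1}\\
&=c(U+V+2Y)-\theta(X+V),\notag\\
A_2-D_2&=(c-\theta)X-cV+\theta Y-(c+\theta)x_2\label{eq:AD2}\\
&=(\theta-c)(Y-U)-c(x_3+2x_2).\notag
\end{align}

\begin{lemma}\label{lem:ranges}
Let $B$, $D$, $F$ be letters of $G$. In range \textup{(i)}, $A_2$ can be top only where $X>V$. In range \textup{(ii)}, it can be top only where $Y>U$. In range \textup{(iii)}, $A_1$ is never top. Moreover, the following upper bounds hold.
\[
\begin{array}{l|ccc}
&\mathrm{(i)}&\mathrm{(ii)}&\mathrm{(iii)}\\ \hline
n_A&7&6&5\\
n_B,\text{ if $B$ is split}&3&1&4\\
n_D,\text{ if $D$ is split}&3&5&3\\
n_F,\text{ if $F$ is split}&1&1&6
\end{array}
\]
In range \textup{(iii)}, neither $A_0D_2$ nor $A_2D_0$ nor $A_3D_0$ is a contact.
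\end{lemma}

\begin{proof}
The claims on $A_2$ follow from the two forms of \eqref{eq:AD2}. Where $A_1$ is top, \eqref{eq:top} gives $X>V$. Hence $U>V$ and $U+V+2Y>0$, and for $c<0$ the second form of \eqref{eq:AD1} gives $A_1<D_1$, a contradiction.

These claims exclude $A_0A_2$ and $A_2B_0$ in (i). They exclude $A_1A_2$, $A_2B_0$ and $A_2B_1$ in (ii), and $A_1A_2$ and $A_1A_3$ in (iii). This proves the first two rows.

Let $D$ be split. In (i), $A_2D_0$ is excluded because it needs $X<0$. At a witness of $A_0D_2$, equation \eqref{eq:AD0} gives $x_2>x_3$. Then $x_0p_0<x_3p_3<x_2p_3<x_0p_1$, which contradicts $p_0-p_1=2c-\theta>0$.

In (iii), $D_0$ is never top, being the image of $A_1$. At a witness of $A_0D_2$, the conditions \eqref{eq:top} for $A_0$ and the image under $h_D$ of those for $A_3$ give $aY\ge-\beta X\ge\beta aU/\alpha$. So $Y>U$, and then $A_2>D_2$ by \eqref{eq:AD2}, a contradiction.

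Let $F$ be split and $c>0$, and suppose that $A_2$ is top. In (i) we have $X>V>|Y|$, which violates \eqref{eq:topF} for $F_0$, $F_1$ and $F_3$. In (ii) we have $Y>U$ and $\alpha X\ge-aU$, so that
\begin{equation}\label{eq:gamma}
\gamma X+aY>0\qquad\text{for all }0\le\gamma\le\alpha .
\end{equation}
Since $a<b<\beta<\alpha$ and $0<Y<V$, this again violates \eqref{eq:topF} for $F_0$, $F_1$ and $F_3$. Hence $n_F\le1$.
\end{proof}

\begin{proposition}\label{prop:Pn3}
We have $f\le17$ for $Pn\bar3$.
\end{proposition}

\begin{proof}
The unsplit letters give at most four classes, each of weight $2$:
\[
A_0D\sim A_1D,\qquad A_2D\sim A_3D,\qquad A_0F\sim A_3F,\qquad A_1F\sim A_2F .
\]
Let $c>0$. Where $A_1$ or $A_2$ is top, either $X>V$ or \eqref{eq:gamma} holds, and in both cases $D-F=2(bX+aY)>0$. So the last class is absent, and $f\le1+10+6$.

For $c<0$ we have $f\le1+9+8$, and it suffices to show that $A_3B_1$ and $A_0D$ do not occur together. At a witness of $A_3B_1$ on the axis, $A_3-D=cU+(b-1)V>0$. So $b>1>\alpha$. At a witness of $A_0D$ we have $-X\ge aU/\alpha$, and $D>F$ gives $V>Y>bU/\alpha>U$. Therefore
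\[
A_0-D=-(\alpha+b)X+\theta Y-(1+a)U-cV>(b^2/\alpha-\alpha)U>0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:QR}
We have $f\le17$ for $I23$ and $P\bar43n$.
\end{proposition}

\begin{proof}
We first bound $n_A+n_B$. In (i), the identity
\[
A_2-R_0=2X+\theta Y-cV-(c+\theta)U
\]
shows that $A_2$ can be top only where $X>0$. This excludes $A_0A_2$ and $A_2B_0$. Next, $Q_2-D_2=-2aY$ and $Q_1-D_1=2aV$. By the computations in Lemma~\ref{lem:ranges}, it follows that in (ii) $A_2$ is not top where $Y\le0$, and that in (iii) $A_1$ is never top. Hence $n_A+n_B$ is at most $10$, $7$, $9$ in the three ranges.

For $I23$, the class of $A_0Q\sim A_1R$ is absent, because $Q-R=2(bX-aY)$ is negative in II and positive in IV. So $n_Q\le6$ and $f\le1+10+6$.

For $P\bar43n$, Lemma~\ref{lem:list} gives $n_Q\le6$, so $f$ is at most $19$, $16$, $18$ in the three ranges. It remains to treat (i) and (iii).

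\emph{In \textup{(i)}, $A_2B_1$ and $A_3Q_1$ do not occur together.} At a witness of $A_2B_1$ we have $Y<0$, so $A_2>Q_2>D_2$, and \eqref{eq:AD2} gives $(c-\theta)X>cV$. Also $B_1>A_1$ gives $aX<bV$. Thus $(c-\theta)b>ca$, that is, $c>b$. Now consider a witness of $A_3Q_1$. There $X>0$ and
\[
0=A_3-Q_1=2Y+cx_2+(c-\theta)X+(c+\theta)V,
\]
so $y=-Y$ is positive. By \eqref{eq:top}, $aX\ge\beta y$ and $bV\ge\beta y$. The latter gives $bx_1\ge p_3y$. Since $Q_1>Q_2$ means $x_2p_3>x_1p_2$, we obtain $bx_2>p_2y$. As $c>b$ and $c-\theta>a$, it follows that
\[
A_3-Q_1>(-2+p_2+2\beta)y=(\beta-a)y>0,
\]
a contradiction.

\emph{In \textup{(iii)}, $A_3B_1$ and $A_2Q_1$ do not occur together.} This suffices, since $A_1Q_2$ is absent. At a witness of $A_3B_1$ on the axis, $p_3V<p_2U$ and $A_3-Q_1=cU+(c+\theta)V>0$. If $p_2-p_3=2c+\theta$ were not positive, these would give $V<U$ and $c(U-V)>0$, which is absurd. So $p_3<p_2$ and $c+\theta>0$.

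At a witness of $A_2Q_1$ we have $x_2p_2<x_3p_3$ and $x_1p_2<x_2p_3$, so $x_1<x_2<x_3$. The witness is then in IV, and $x_0>x_2>x_1$. By \eqref{eq:AD}, $A<D$. Since $p_3<p_2$, this gives $A_2<D_2<Q_2$, a contradiction.
\end{proof}

\section{The group $P4_232$}\label{sec:P4232}

Lemma~\ref{lem:ranges} gives $f\le17$ in range (i), $f\le16$ in range (ii), and $f\le21$ in range (iii). So let $c<0$. Then $a<\alpha<1<\beta$. Each of the next two lemmas lowers the bound by $2$, and together they give $f\le17$.

Put $\rho=X+Y$ and $\omega=V-U$. We have
\begin{equation}\label{eq:A3F0}
A_3-F_0=(a+\beta)\rho+(b-1)\omega ,
\end{equation}
and
\begin{equation}\label{eq:balpha}
(1+a)(A_2-D_3)+(1-a)(F_3-A_0)=2(b-\alpha)(aY-X).
\end{equation}
Witnesses of $A_2F_3$ and of $A_0D_3$ lie in II, where $aY-X>0$. By \eqref{eq:balpha}, the first of these contacts forces $b>\alpha$, and the second forces $b<\alpha$.

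\begin{lemma}
$A_2F_3$ and $A_3B_0$ are not both contacts.
\end{lemma}

\begin{proof}
Suppose that they are, so that $b>\alpha$. At a witness of $A_2F_3$ we have $x_2p_2<x_3p_3$ and $x_3p_0<x_0p_3<x_2p_3$. Hence $p_0p_2<p_3^2$, and so $p_2<p_3$.

Take a witness of $A_3B_0$, which lies in II. From
\[
B_0-F_1=(b-\alpha)(X-Y)+(1-a)\omega>0
\]
we get $\omega>0$. From $x_3p_3<x_2p_2$ we get $x_3<x_2$, that is, $\omega<Y-X$. The inequality $B_0>A_2$ says that $\alpha X+bY<0$. Since $b+\alpha<2$, it gives
\[
-\rho>\frac{b-\alpha}{b+\alpha}\,(Y-X)>\frac{b-\alpha}{2}\,\omega>\max\{0,(b-1)\omega\}.
\]
As $a+\beta>1$, equation \eqref{eq:A3F0} yields $A_3<F_0$, a contradiction.
\end{proof}

\begin{lemma}
$A_0D_3$ and $A_2F_0$ are not both contacts.
\end{lemma}

\begin{proof}
Suppose that $A_0D_3$ is a contact, so that $b<\alpha<1$. Define
\[
\sigma=\frac{p_0p_2}{p_3}-p_2,\qquad \tau=\frac{a\alpha}{b}-a>0 .
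\]
Scale a witness so that $x_0=p_2$. Then $A_0>A_3$ gives $x_3>p_2+\sigma$. By \eqref{eq:top}, $-X=a+t$ with $t\ge0$, and $Y\ge a+\tau+at/b$. Therefore
\begin{align*}
0=A_0-D_3&=-(\theta+c)X+(\theta-c)Y+(1-a)x_3-(1+a)x_0\\
&>(1-a)\sigma-(a+b+c)\tau+t\,\theta(a+b+c)/b .
\end{align*}
If $a+b+c\ge0$, we conclude that
\begin{equation}\label{eq:sigma}
(1-a)\sigma<(a+b)\tau .
\end{equation}
If $a+b+c<0$, then $p_0-p_3=a+b+2c<0$. So $\sigma<0$, and \eqref{eq:sigma} holds again.

Inequality \eqref{eq:sigma} has two consequences. First, $(1-b)\sigma<(a+b)\tau$, since $0<1-b<1-a$. Second, $p_2<p_3$. Otherwise $\sigma\ge p_0-p_3\ge2a$, whereas $(a+b)\tau<2a(\alpha-b)<2a(1-a)$.

Now take a witness of $A_2F_0$. It is not in IV, because there $\alpha X+bY\ge0$ and $\beta X+aY\le0$ would give $b\beta\le a\alpha$. So it lies in II. Scale it so that $x_2=p_0$. Then \eqref{eq:top} gives $-a\le X<0$ and $Y\ge-\alpha X/b$, and $A_2>A_3$ gives $x_3>p_2+\sigma$. In the identity
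\[
A_2-F_0=(2-\theta-c)X+(a+b-c)Y-cx_3-(\theta+c)x_2
\]
the coefficients of $Y$ and $x_3$ are positive. Replacing $Y$ and $x_3$ by their lower bounds, we get $A_2-F_0>\phi(X)$ for an affine function $\phi$. Its values at the ends of $[-a,0]$ are
\[
\phi(-a)=(a+b-c)\tau-(1-b)\sigma,\qquad
\phi(0)=\frac{p_0(p_3-p_2)(1-b)}{p_3}.
\]
Both are positive, so $A_2>F_0$, a contradiction.
\end{proof}

\section{The group $Fd\bar3c$}\label{sec:Fd3c}

Here $\kappa=1$ and $B$ is unsplit, with possible classes $A_0B\sim A_2B$ and $A_1B\sim A_3B$. Exactly one of $D$ and $F$ is split. The other has the two possible classes listed for it in Proposition~\ref{prop:Pn3}. We prove $f\le17$ in both cases.

\subsection{$D$ is split}
In range (iii), Lemma~\ref{lem:ranges} gives $f\le1+5+3+8=17$. So let $c>0$. We have
\[
B-F=\theta(X-Y)+c(U-V).
\]
This is positive where $X>V$. Hence $A_1F$ is not a contact, and in range (i) neither is $A_2F$. So in range (i), $f\le1+7+3+6=17$.

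Consider range (ii). Where $A_2$ is top we have $Y>U$, and so $F>B$. Where $A_0$ is top we are in II, and $x_0p_0\le x_3p_3$ with $p_3<p_0$. So $x_0<x_3<x_1$ and
\[
F-B>c\,(Y-X+V-U)=c\,(x_1-x_0)>0 .
\]
Thus the class of $A_0B\sim A_2B$ is absent, and $f\le1+6+5+2+4=18$.

The pair $A_0D_3\sim A_2D_1$ is not a contact, since $A_2$ is not top in IV. To gain a further $2$, it suffices to show that $A_2F$ and $A_3D_0\sim A_1D_2$ do not occur together.

At a witness of $A_2F$, the inequality $F>D_2$ gives
\[
x_2p_3>2(bX+aY)\ge2a(Y-U),
\]
where we used $\alpha X\ge-aU$ and $b<\alpha$. By \eqref{eq:AD2}, $(\theta-c)(Y-U)>2cx_2$. Hence
\[
(\theta-c)\beta>(\theta-c)p_3>4ac .
\]

Scale a witness of $A_1D_2$ so that $x_1=p_3$. Then $A_1>A_3$ gives $Y<-b$, and $D_2>D_1$ gives $x_2<p_0$. Also $A_1>B$ gives $2aX>p_1p_3+2b^2>\beta^2$. By \eqref{eq:AD1},
\[
(\theta-c)X<c(x_2+2Y)<c(p_0-2b)<c\beta ,
\]
the last step because $c<\theta$. Hence $(\theta-c)\beta<2ac$, which is incompatible with the previous inequality.

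\subsection{$F$ is split}
For $c>0$, Lemma~\ref{lem:ranges} gives $f\le1+7+1+8=17$. For $c<0$ it gives $f\le1+5+6+8=20$, and we must gain $3$. Recall that $A_1$ is then never top. Put
\[
\delta=2a\theta-p_0p_2=2ab-a^2-\alpha^2,\qquad \xi=-X .
\]
If $A_2F_1$ is a contact, its witnesses form a convex set invariant under $h_F$. So it has a witness with $Y=\xi$ and $U=V$.

\smallskip
\emph{Case $\delta<0$.} At a witness of $A_2F_j$, the inequalities $A_2>B$ and $F_j>D$ read
\[
2(bY-a\xi)>x_2p_2,\qquad 2(b\xi-aY)>x_j\,(h_Fp)_j .
\]
They imply $\xi>0$. From $A_2>A_0$ we get $ax_2>p_0\xi$ and $ax_0>p_2\xi$. So $x_2p_2>p_0p_2\xi/a>2\theta\xi$, and the first inequality gives $Y>\xi$. This excludes $A_2F_1$. The second inequality then gives
\[
x_j\,(h_Fp)_j<2\theta\xi<p_0p_2\xi/a .
\]
For $j=0$ the left side is $x_0p_3>p_2p_3\xi/a$, so $p_3<p_0$. For $j=3$ it is $x_3p_0>x_2p_0p_2/p_3>p_0^2p_2\xi/(ap_3)$, so $p_0<p_3$. Hence one of $A_2F_0$ and $A_2F_3$ is absent too, and we gain $1+2$.

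\smallskip
\emph{Case $\delta>0$.} Now $2ab>a^2+\alpha^2\ge2a\alpha$, so $b>\alpha$.

We first exclude $A_0D$. At a witness, $\alpha\xi\ge aU$ and
\[
0<p_2(D-F_1)+p_0(D-F_3)=2(a^2+\alpha^2)V-4\alpha b\,\xi .
\]
As $\delta>0$, this gives $V>U$. Also $A_0>B$ gives $2bY>p_0U-p_2\xi$. Therefore
\begin{align*}
2b(A_0-D)&>2b\bigl((\alpha+b)\xi+\theta Y-p_0U\bigr)\\
&>\bigl(2b(\alpha+b)-\theta p_2\bigr)\xi-(a+b)p_0U\ \ge\ (a+b)\,\delta\,U/\alpha>0,
\end{align*}
a contradiction. This gains $2$.

It remains to show that $A_2F_1$ and $A_3B$ do not occur together. At a witness of $A_2F_1$ with $Y=\xi$ and $U=V$, the inequality $A_2>B$ reads $\theta(x_2-x_3)>x_2p_2$. Since $x_3p_3>x_2p_2$, we obtain
\[
\theta\,(1/p_2-1/p_3)>1 .
\]
At a witness of $A_3B$, put $\mu=x_3p_3$, and keep the notation $\rho=X+Y$, $\omega=V-U$. The equality $A_3=B$ says that $\mu=(a+b)\rho+\theta(Y-X)$. Since $x_2p_2>\mu$, we get
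\[
\theta(Y-X-\omega)=\theta(x_2-x_3)>\mu,
\]
that is, $\theta\omega<-(a+b)\rho$. The inequality $B>D$ says that $c\,\omega<-(a+b)\rho$. Both $0$ and $b-1$ lie between $c$ and $\theta$. Hence $\rho<0$ and $(b-1)\omega<-(a+b)\rho$. By \eqref{eq:A3F0}, $A_3-F_0<(\beta-b)\rho<0$, a contradiction.

\section{Examples that attain the bounds}\label{sec:examples}

Equality for $F23$ follows from Lemma~\ref{lem:edge}(2). It has already been proved for $F432$, $P432$, $F\bar43c$ and $P23$. For the other nine groups we use three base points. The contacts that we exhibit persist when the base point is made generic.

Points $x$ are given in barycentric coordinates, up to scale. Twice the score $A$ is the scalar product of $x$ with $(c+a,\,b,\,c-a,\,-b)$. For another letter, the entries of this vector are permuted as in the table of Section~\ref{sec:structure}. The base points are:
\[
\begin{array}{c|c|c|c|c}
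&u&u\,(a,b,c)&u\,(p_0,p_1,p_2,p_3)&\text{coefficients of }2uA\\ \hline
p'&30&(1,2,6)&(37,26,35,22)&(7,2,5,-2)\\
p''&30&(1,2,2)&(33,30,31,26)&(3,2,1,-2)\\
p'''&20&(4,26,-15)&(9,61,1,9)&(-11,26,-19,-26)
\end{array}
\]
Table~\ref{tab:wit} gives the witnesses that do not come from Lemma~\ref{lem:edge}.

\begin{table}[ht]
\[
\begin{array}{|l|c|c|c|r|r|}
\hline
\text{Group}&p&x&\text{Top sites}&\text{Score}&\text{Next score}\\ \hline
P4_232&p'&(22,4,3,5)&A_1,D_2&-41&-43\\
Pn\bar3&p'&(10,1,3,2)&A_1,D&31&29\\
P\bar43n&p'&(26,4,3,7)&A_1,Q_2&-17&-19\\
I23&p'&(15,1,1,3)&A_1,Q&54&42\\
Pn\bar3n,\ I432&p'&(792,420,22,35)&A_2,A_3,M,L&4884&\le4655\\
I432&p'&(50,55,3,2)&A_3,Q&383&377\\
I432&p'&(39,26,1,6)&A_2,Q&248&244\\
Fd\bar3c&p''&(32,2,1,2)&A_2,B&35&18\\
Fd\bar3,\ F4_132&p'''&(61,9,549,61)&A_0,A_1,A_2,A_3&-13552&\le-13946\\
F4_132&p'''&(1,5,10,40)&A_0,D_3&-1129&-1131\\ \hline
\end{array}
\]
\caption{Witnesses. Scores are multiplied by $2u$. In the rows with four top sites, the differences between $A$ and the four scores are independent linear forms, so any two of the sites are the only top ones at some nearby point.}\label{tab:wit}
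\end{table}

\emph{The groups $P4_232$, $Pn\bar3$, $P\bar43n$ and $I23$.} Take $p=p'$. The letter $A$ is the unique best at $v_0$. The letters $A$ and $B$ are the two best at $(1,0,1,0)$ and at $(0,1,2,0)$, and $A$ is the unique best at points of the edge $v_1v_2$ near the latter. Lemma~\ref{lem:edge} gives $n_A\ge7$ and $n_B\ge3$.

For the first two groups, apply the lemma also at $(1,1,0,0)$, where $A=D$, and at $(0,1,1,0)$, where $A=F$. With Table~\ref{tab:wit} this gives $3+10+1+1+2$ facets for $P4_232$, and $1+10+2+2+2$ for $Pn\bar3$. For the other two, apply it at $(3,5,0,0)$, where $A=Q$. This gives $3+10+2+2$ facets for $P\bar43n$, and $1+10+4+2$ for $I23$. All four totals are $17$.

\emph{The groups $Pn\bar3n$ and $I432$.} Take $p=p'$. The fifth row of Table~\ref{tab:wit} gives contacts of total weight $8$, and Lemma~\ref{lem:edge} applies to $D$ at $(1,1,0,0)$. We get $3+8+2=13$ facets for $Pn\bar3n$. With the next two rows we get $3+8+1+4=16$ for $I432$.

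\emph{The group $Fd\bar3c$.} Take $p=p''$, with $D$ split. The letter $A$ is the unique best at $v_0$ and at $(0,2,1,0)$, so $n_A\ge7$. Lemma~\ref{lem:edge} applies to $D$ at $(1,1,0,0)$ and $(0,3,1,0)$, to $F$ at $(0,1,1,0)$, and to $B$ at $(1,0,1,0)$. With the contact $A_2B$ this gives $1+7+3+2+4=17$.

\emph{The groups $Fd\bar3$ and $F4_132$.} Take $p=p'''$. Table~\ref{tab:wit} gives $n_A=10$. We have $A>D$ at $v_1,v_2$ and $A<D$ at $v_0,v_3$. Lemma~\ref{lem:edge} gives $n_D\ge4$ for both groups. For $F4_132$ the contact $A_0D_3$ adds $2$ more. The totals are $14$ and $17$.

\section{Groups that contain reflections}\label{sec:mirrors}

The following refines the bound of eight in \cite{BS1}.

\begin{proposition}\label{prop:mirrors}
Over base points with trivial stabilizer, the maximum number of facets is:
\begin{itemize}
\item $4$ for $F\bar43m$, $Fm\bar3m$ and $Pm\bar3m$;
\item $5$ for $P\bar43m$, $Fd\bar3m$ and $Im\bar3m$;
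\item $6$ for $Pm\bar3$;
\item $7$ for $I\bar43m$, $Pn\bar3m$, $Fm\bar3$ and $Fm\bar3c$;
\item $8$ for $Im\bar3$ and $Pm\bar3n$.
\end{itemize}
\end{proposition}

\begin{proof}
If $G=W\rtimes K$, Lemma~\ref{lem:near} shows that the cell is $T\cap C$, where $C$ is the cone $\Vor_{Kp}(p)$. We count the facets of $C$, plus the facets of $T$ that meet the interior of $C$:
\[
\begin{array}{llc|llc}
F\bar43m&A&0+4&Fd\bar3m&AD&1+4\\
Fm\bar3m&AM&1+3&Im\bar3m&\text{all letters}&3+2\\
Pm\bar3m&ABML&2+2&I\bar43m&ABQR&\le3+4\\
P\bar43m&AB&1+4&Pn\bar3m&ABDF&\le3+4
\end{array}
\]
In the last two cases $p'$ gives equality, since the interior of $C$ contains $v_0$ and a point of the edge $v_1v_2$.

In the other five groups $M$ is split, and Proposition~\ref{prop:formula} applies. We have $A_1<M_1$, and $A_0-M_0$, $A_2-M_2$, $A_3-M_1$ are positive multiples of $Y$. So $A_1$ is never top, the other $A_i$ are top only where $Y\ge0$, and the only possible contact with $M$ is $A_3M_1$, of weight $1$. If $L$ is a letter of $G$, then in the same way $A_0$ is never top and the other $A_i$ need $X\ge0$. If $L$ is split, the only possible contact with it is $A_2L_0$. Where $X,Y\ge0$, the letters $B,F,Q,R$ give no contacts. This leaves:
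\[
\begin{array}{l|l|l|c|l}
&\text{Split}&\text{Unsplit}&\kappa&\text{Classes}\\ \hline
Fm\bar3&AM&&1&A_0A_2,\ A_0A_3,\ A_2A_3,\ A_3M_1\\
Fm\bar3c&AM&BL&1&A_2A_3,\ A_3M_1,\ A_2L,\ A_3L\\
Pm\bar3&ABML&&2&A_2A_3,\ A_3M_1,\ A_2L_0\\
Im\bar3&ABML&DFQR&2&\text{those of $Pm\bar3$, and }A_2D\\
Pm\bar3n&\text{all letters}&&3&\text{those of $Pm\bar3$, and }A_2D_3\text{ or }A_3D_2
\end{array}
\]
The totals are $7,7,6,8,8$.

All these contacts occur in range (ii). Those of the form $A_iA_j$, and those with $D$, come from Lemma~\ref{lem:edge}, applied near $v_1$ and at the midpoint of $v_0v_1$. For $A_3M_1$, take a point near $(X,Y,Z)=(0,0,1)$ with $x_1=x_3\ll X$. For $A_2L_0$, take a point near $v_1$ with $x_0=x_2\ll x_3$. For $A_2L$ and $A_3L$, argue as for $P432$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(2).

\appendix
\section{Orbits with non-trivial stabilizer}

We now prove Theorem~\ref{thm:main}(1) for an arbitrary base point, which we may take in $T$. The first step adapts the index-two argument in the appendix of \cite{SS3}, so that the reduction stays within the class of full groups.

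\begin{lemma}
If $p$ is not on an edge of $T$, then $Gp$ is an orbit with trivial stabilizer of some full group.
\end{lemma}

\begin{proof}
Replace $G$ by a minimal full subgroup with the same orbit. The stabilizer $G_p$ meets $W^+$ trivially, so it embeds in $G/W^+\le\Sigma\times\mathbb Z_2$. Its image lies in every subgroup of index two of $G/W^+$, since otherwise that subgroup would give a smaller full group with the same orbit. So the image lies in the subgroup generated by squares, which is contained in $\{1,h_B\}$.

If $G_p\ne1$, then $wh_Bp=p$ for some $w\in W^+$. Since $T$ is a strict fundamental domain, $h_Bp=p$, that is, $p=(0,0,c)$ with $|c|<1$. The stabilizer $N_p$ is $\{1,h_B,h_M,h_L\}$ if $c\neq0$, and $\Sigma$ if $c=0$. In both cases $W^+N_p$ is normal in $N$. Let $N'=W\rtimes\langle h_D\rangle$ in the first case, and $N'=W$ in the second. Then $N=N'N_p$ and $N'\cap N_p=1$. So $GN_p\cap N'$ is a full group that acts simply transitively on $Gp$.
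\end{proof}

For these base points, part (1) of the theorem follows from part (2).

\begin{lemma}
If $p$ is on an edge of $T$, then $\Vor_{Gp}(p)$ has at most $17$ facets.
\end{lemma}

\begin{proof}
Since $p$ is fixed by some $s_i$, we have $Gp=WKp$. By Lemma~\ref{lem:near}, the cell is the union of the images of $P=T\cap\Vor_{Kp}(p)$ under the stabilizer $W_p$. So every neighbor is in the $W_p$-orbit either of a point of $Kp$, or of a point $s_ip\neq p$ such that $P$ has a facet in $x_i=0$.

If $p$ is a vertex, the orbit is the face-centered, primitive or body-centered cubic lattice, or the diamond structure. The cell has $12$, $6$, $14$ or $16$ facets.

If $p$ is interior to $v_0v_2$, then $|W_p|=4$. The points $s_0p$ and $s_2p$ give at most $8$ neighbors. Apart from $p$, the set $\Sigma p$ has at most one point on $v_0v_2$, which $W_p$ fixes, and at most two on $v_1v_3$. The total is at most $8+1+8=17$.

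Up to symmetry, the remaining case is that $p$ is interior to $v_0v_1$ and $c\ge0$. Then $a=\alpha$, $b=\beta$, and $W_p=\langle s_2,s_3\rangle$ has order six. The $W_p$-orbits have size $1$ for $D$, size $3$ for $s_0p$, $s_1p$, $M$, $L$, $Q$, $R$, and size $6$ for $B$, $F$.

If $|K|\le2$, there are at most $12$ neighbors. If $M$ and $L$ are letters of $G$, then $P$ lies in $X,Y\ge0$. Only the letters $M$, $L$, $D$ matter there, and there are at most $13$ neighbors.

Otherwise the letters are $ABQR$ or $ABDF$, and the count is at most $18$ or $19$. In the relative interior of the facet $x_0=0$ we have $2A=\beta(x_1-x_3)-x_2$, while $2\max\{Q,R\}$ and $2\max\{D,F\}$ are both at least
\[
(1+2c)\max\{x_1,x_3\}-\min\{x_1,x_3\}-\beta x_2 .
\]
For $c>0$ this exceeds $2A$. So $P$ has no facet in $x_0=0$, and the count drops by $3$. For $c=0$ and the letters $ABQR$ the same conclusion holds, because $R-A=x_2$ on that facet. For $c=0$ and the letters $ABDF$, the set $Kp$ has only two points, and there are at most $12$ neighbors.
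\end{proof}

\end{document}
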